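\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A short proof of Andersson's theorem on Ramachandra's problem and
Dirichlet polynomials with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be positive and increasing, and let $H>0$. A theorem of Andersson
says that the polynomials $\sum_{n=2}^N a_n n^{it-1}$ with $|a_n|\le\Phi(n)$
are dense in $L^2(0,H)$ when
\[
 \sum_{n=2}^\infty \frac{\log\Phi(n)}{n\log^2 n}=\infty,
\]
and otherwise stay a positive distance from the constant $-1$. We give a short,
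self-contained proof. The lower bound comes from finitely many moving averages
and one explicit integral. Density comes from separation of convex sets,
Lagrange interpolation and Jensen's formula. The proof gives density in the
uniform norm as well, and it covers generalized Dirichlet polynomials under a
weaker hypothesis than Andersson's.
\end{abstract}

\tableofcontents

\section{Ramachandra's problem}

\subsection{The original question}
With applications to the Riemann zeta-function in mind, Ramachandra \cite{Ram92}
conjectured lower bounds for the mean of a Dirichlet polynomial with constant
term $1$ over a long interval, uniformly in its length and its other
coefficients; see also \cite{BalRam}. The conjectures were disproved in
\cite{And99}, where Andersson deduced from Voronin's universality theorem that
they fail even for coefficients bounded by $n^{c-1}$, with any fixed $c>0$.
For coefficients bounded by $(\log n)^C/n$, on the other hand, the method of
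Balasubramanian and Ramachandra does give a lower bound; see \cite{Ram95} and
\cite[\S1.3]{And12}.

\subsection{The refined problem and its solution}
Andersson \cite{And12} located the boundary between these two cases.
Throughout, ``increasing'' means nondecreasing.

\begin{thm}\label{main}
Let $\Phi$ be a positive increasing function and let $H>0$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{n=2}^\infty\frac{\log\Phi(n)}{n\log^2n}=\infty$.
\item[(ii)] The polynomials $\sum_{n=2}^N a_nn^{it-1}$ with $N\ge2$ and
$|a_n|\le\Phi(n)$ are dense in $C[0,H]$.
\item[(iii)] The same polynomials are dense in $L^2(0,H)$.
\item[(iv)] $\displaystyle\lim_{N\to\infty}\ \min_{|a_n|\le\Phi(n)}
\int_0^H\Big|1+\sum_{n=2}^Na_nn^{it-1}\Big|^2dt=0$.
\end{enumerate}
\end{thm}

The series in (i) either converges or diverges to $+\infty$, since $\log\Phi$ is
bounded below. The equivalence of (i), (iii) and (iv) is the main result of
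\cite{And12}. Our proof gives (ii) at no extra cost.

\subsection{Outline of the proof and earlier work}
For the lower bound, Andersson first smooths the polynomial so that its
coefficients have a bounded sum of moduli, with a kernel supplied by two theorems
of Paley and Wiener. He then uses compactness and boundary uniqueness in the
Hardy space. The second step is made effective in \cite{AndHardy} by estimates
for logarithmic integrals, and another kernel is studied in \cite{AndBR}.
We keep his two-step plan, but carry out both steps by calculus. The smoothing
is done by finitely many moving averages, a classical device
\cite{Ingham}, \cite[\S1.3]{Hor}. The second step becomes an integration against
$(1-e^{i\omega t})^m$. The integral that arises is a classical one of beta type,
though we have not seen it used for this purpose.

For density, Andersson uses Pechersky's rearrangement theorem to reduce the
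problem to showing that a Fourier transform $F$ cannot be too small at the
frequencies. He compares neighbouring values of $F$ through its Hadamard product,
removes neighbourhoods of its zeros, counts the zeros to see that enough of the
line remains, and appeals to the convergence of the logarithmic integral.
We keep the duality and the logarithmic integral. Everything between them is
replaced by one inequality (Lemma~\ref{interp}), which has no exceptional set and
makes no reference to zeros. It comes from Lagrange interpolation, a well-known
way to propagate smallness; see Nazarov, Sodin and Volberg \cite[\S4]{NSV}.
Mouze \cite[\S2]{Mouze} uses Lagrange polynomials in a nearby problem, for
functions of exponential type that decay exponentially along a sequence whose
gaps tend to zero. Of Pechersky's theorem we need only the standard separation
argument (compare \cite[Theorem 5.4]{Steuding} and \cite[Lemma 3.2]{Pan}),
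which we write out.

No result of these papers is assumed. Beyond basic integration theory we use
the theorems of Hahn--Banach, Riesz and Weierstrass on $C[0,H]$, and the formulas
of Lagrange and Jensen, which are recalled where they are needed.

\section{Lower bounds}

\subsection{The lower bound for generalized polynomials}
Let $0=\lambda_0<\lambda_1<\cdots$, let $A_0=1$, and let $A_n>0$ for $n\ge1$.
Put
\[
 \Lambda(x)=\sum_{\lambda_n\le x}A_n,\qquad
 \cP=\Big\{\sum_{n=1}^Na_ne^{i\lambda_nt}:\ N\ge1,\ |a_n|\le A_n\Big\},
\]
where $\Lambda(x)$ is assumed finite for every $x$. (The opposite sign in the
exponent, used in \cite{And12}, is obtained by conjugation.) The following is
\cite[Theorem 2]{And12}.

\begin{thm}\label{lower}
If $\displaystyle\int_1^\infty\frac{\log\Lambda(x)}{x^2}\,dx<\infty$, then
$\displaystyle\inf_{P\in\cP}\int_0^H|1+P(t)|\,dt>0$ for every $H>0$.
\end{thm}

\subsection{Extracting the constant term}

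\begin{lem}\label{kernel}
Let $Q(t)=1+\sum_{n=1}^Nb_ne^{i\lambda_nt}$, let $L>0$, and put $\omega=2\pi/L$.
For every integer $m\ge1$,
\[
 \frac{2^m}{L}\int_0^L|Q(t)|\,dt\ \ge\ 1-\rho_m\sum_{n=1}^N|b_n|,
 \qquad\text{where}\quad
 \rho_m=\prod_{j=1}^m\frac{j\omega}{j\omega+\lambda_1}.
\]
\end{lem}

\begin{proof}
For $x\ge0$ and $j\ge0$ put
\[
 I_j(x)=\frac1L\int_0^L(1-e^{i\omega t})^je^{ixt}\,dt .
\]
If $j\ge1$, the integrand vanishes at both endpoints and has derivative
\[
 i\big[(j\omega+x)(1-e^{i\omega t})^j-j\omega(1-e^{i\omega t})^{j-1}\big]e^{ixt}.
\]
Hence $(j\omega+x)I_j(x)=j\omega I_{j-1}(x)$. Since $I_0(0)=1$ and $|I_0|\le1$,
we get $I_m(0)=1$ and $|I_m(\lambda_n)|\le\rho_m$ for $n\ge1$. Now take absolute
values in
\[
 \frac1L\int_0^L(1-e^{i\omega t})^mQ(t)\,dt=1+\sum_{n=1}^Nb_nI_m(\lambda_n).
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
For $k\ge1$ let $r_k$ be the least $x$ with $\Lambda(x)\ge2^k$, or $\infty$ if
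there is none. Then $r_k\ge\lambda_1$, and exactly
$\lfloor\log_2\Lambda(x)\rfloor$ indices $k$ satisfy $r_k\le x$. Therefore
\[
 \sum_{k=1}^\infty\frac1{r_k}=\sum_{k=1}^\infty\int_{r_k}^\infty\frac{dx}{x^2}
 \le\int_{\lambda_1}^\infty\frac{\log_2\Lambda(x)}{x^2}\,dx<\infty .
\]
Put $\delta_k=8/r_k$ and fix $K$ with $\sum_{k>K}\delta_k\le H/2$.

Let $P=\sum_{n=1}^Na_ne^{i\lambda_nt}\in\cP$. Apply to $1+P$, one after another,
the averages
\[
 g(t)\longmapsto\frac1{\delta_k}\int_0^{\delta_k}g(t+u)\,du
\]
for the finitely many $k>K$ with $r_k\le\lambda_N$. The result
$Q=1+\sum_{n=1}^Nb_ne^{i\lambda_nt}$ is an average of translates of $1+P$ by
amounts in $[0,H/2]$, so
\begin{equation}\label{avg}
 \int_0^{H/2}|Q(t)|\,dt\le\int_0^H|1+P(t)|\,dt .
\end{equation}
The $k$th average multiplies $e^{i\lambda_nt}$ by
$(e^{i\lambda_n\delta_k}-1)/(i\lambda_n\delta_k)$. This factor has modulus at
most $1$, and at most $1/4$ if $r_k\le\lambda_n$. The latter holds for at least
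$\log_2\Lambda(\lambda_n)-K-1$ of the averages. Thus
\[
 \sum_{n=1}^N|b_n|\le4^{K+1}\sum_{n=1}^N\frac{A_n}{\Lambda(\lambda_n)^2}
 \le4^{K+1}\sum_{n=1}^N
 \Big(\frac1{\Lambda(\lambda_{n-1})}-\frac1{\Lambda(\lambda_n)}\Big)\le4^{K+1}.
\]
Take $L=H/2$ in Lemma~\ref{kernel}. As the harmonic series diverges,
$\rho_m\to0$, so there is an $m$, independent of $P$, with
$4^{K+1}\rho_m\le1/2$. The lemma and \eqref{avg} give
$\int_0^H|1+P(t)|\,dt\ge2^{-m-2}H$. \qed

\section{Approximation with bounded coefficients}

\subsection{The approximation theorem}
From now on $W$ denotes a positive increasing function defined for all large $x$,
and $\int^\infty$ denotes an integral with a large fixed lower limit.

\begin{thm}\label{dense}
Let $H>0$ and $h=1/(8H)$. Suppose that
\begin{equation}\label{mass}
 \Lambda(x+h)-\Lambda(x)\ge W(x)\quad\text{for all large }x,
 \qquad \int^\infty\frac{\log W(x)}{x^2}\,dx=\infty .
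\end{equation}
Then $\cP$ is dense in $C[0,H]$.
\end{thm}

\subsection{An interpolation inequality}

\begin{lem}\label{interp}
Let $F\colon\R\to\C$ be smooth, with $|F^{(m)}|\le H^m$ for all $m\ge0$. Let
$h=1/(8H)$, $x\in\R$ and $\eta>0$. If every interval $(y,y+h]$ with $y\ge x$
contains a point where $|F|\le\eta$, then $|F(x)|\le5\sqrt\eta$.
\end{lem}

\begin{proof}
Since $|F|\le1$, we may assume $\eta<1$. Multiplying by a unimodular constant to
make $F(x)\ge0$ and taking the real part, we may also assume that $F$ is real.
Choose $m\ge1$ with $4^{-m}\le\sqrt\eta<4^{1-m}$, and for $1\le j\le m$ choose
\[
 y_j\in\big(x+(2j-1)h,\ x+2jh\big]\qquad\text{with}\qquad|F(y_j)|\le\eta .
\]
Lagrange's formula with remainder states that, for some real $\xi$,
\[
 F(x)=\sum_{j=1}^mF(y_j)\prod_{k\ne j}\frac{x-y_k}{y_j-y_k}
      +\frac{F^{(m)}(\xi)}{m!}\prod_{k=1}^m(x-y_k).
\]
Here $|x-y_k|\le2kh$ and $|y_j-y_k|\ge|j-k|h$. Since
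$\prod_{k\ne j}k/|j-k|=\binom mj$,
\[
 |F(x)|\le2^{m-1}\eta\sum_{j=1}^m\binom mj+(2hH)^m
 \le4^m\eta+4^{-m}\le5\sqrt\eta. \qedhere
\]
\end{proof}

\subsection{The logarithmic integral}
We need only the easiest case of a classical fact \cite{Koosis}, and include the
usual proof.

\begin{lem}\label{jensen}
If $F\not\equiv0$ is entire and $|F(z)|\le1$ for $\Im z\ge0$, then
\[
 \int_{-\infty}^\infty\log\frac1{|F(x)|}\,\frac{dx}{1+x^2}<\infty .
\]
\end{lem}

\begin{proof}
The function $G(w)=F\big(i\frac{1-w}{1+w}\big)$ is holomorphic and not
identically zero in the unit disc. By Jensen's formula,
$\int_{-\pi}^\pi\log(1/|G(re^{i\theta})|)\,d\theta$ is finite and nonincreasing
for $0<r<1$. The integrand is nonnegative, and for $|\theta|<\pi$ it tends to
$\log(1/|F(\tan\frac\theta2)|)$ as $r\to1$. Apply Fatou's lemma and substitute
$x=\tan\frac\theta2$.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}
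Suppose that the convex set $\cP$ is not dense. The Hahn--Banach separation
theorem and the Riesz representation theorem give a complex measure $\mu$ on
$[0,H]$ of total variation $1$, and a number $S>0$, such that
$\Re\int P\,d\mu\le S$ for all $P\in\cP$. Put $F(z)=\int e^{izt}\,d\mu(t)$.
Choosing $a_n$ with $a_nF(\lambda_n)=A_n|F(\lambda_n)|$ and letting $N\to\infty$,
we obtain
\begin{equation}\label{dual}
 \sum_{n=1}^\infty A_n|F(\lambda_n)|\le S .
\end{equation}
The function $F$ is entire, $|F|\le1$ for $\Im z\ge0$, and $|F^{(m)}|\le H^m$
on $\R$. Also $F\not\equiv0$, since otherwise all moments of $\mu$ would vanish
and Weierstrass's theorem would give $\mu=0$.

Let $x$ be large and $y\ge x$. The $A_n$ with $\lambda_n\in(y,y+h]$ add up to at
least $W(y)\ge W(x)$. By \eqref{dual}, one of these $\lambda_n$ has
$|F(\lambda_n)|\le S/W(x)$. Lemma~\ref{interp} now gives
$|F(x)|^2\le25S/W(x)$, that is,
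\[
 \log W(x)\le\log(25S)+2\log\frac1{|F(x)|}.
\]
By Lemma~\ref{jensen}, the integral in \eqref{mass} converges. This is a
contradiction. \qed

\section{The refined problem and its generalized versions}

\subsection{Generalized Dirichlet polynomials}

\begin{thm}\label{general}
Let $H>0$ and $h=1/(8H)$, and suppose that for all large $x$
\begin{equation}\label{reg}
 \Lambda(x+h)-\Lambda(x)\gg W(x)\qquad\text{and}\qquad\Lambda(x)\ll xW(x).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\int^\infty x^{-2}\log W(x)\,dx=\infty$.
\item[(ii)] $\cP$ is dense in $C[0,H]$.
\item[(iii)] $\cP$ is dense in $L^2(0,H)$.
\item[(iv)] $\inf_{P\in\cP}\int_0^H|1+P(t)|^2\,dt=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{dense}, applied to a constant multiple of $W$, shows that (i)
implies (ii). Plainly (ii) implies (iii), and (iii) implies (iv). If (i) fails,
then Theorem~\ref{lower} applies, because
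$\log\Lambda(x)\le\log W(x)+\log x+O(1)$. By the Cauchy--Schwarz inequality,
(iv) then fails.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\lambda_{n-1}=\log n$ and $A_{n-1}=\Phi(n)/n$ for $n\ge2$, and put
$W(x)=\Phi(\lfloor e^x\rfloor)$. Condition \eqref{reg} holds, since for large $x$
\[
 \Lambda(x+h)-\Lambda(x)\ge W(x)\sum_{e^x<n\le e^{x+h}}\frac1n\ge\frac h2W(x),
 \qquad \Lambda(x)\le1+xW(x).
\]
On $[\log n,\log(n+1))$ we have $W=\Phi(n)$, and the integral of $x^{-2}$ over
this interval is asymptotic to $1/(n\log^2n)$. So the conditions (i) of
Theorems~\ref{main} and~\ref{general} agree. The conditions (iv) agree because
the minimum in Theorem~\ref{main} does not increase with $N$. Thus
Theorem~\ref{main} is a case of Theorem~\ref{general}. \qed

\subsection{Andersson's generalized statements}
The proof of Theorem~\ref{main} is complete. We finish by showing that the general
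Theorems 3 and 4 of \cite{And12} are covered too. The second of these assumes that
\begin{equation}\label{old}
 \Lambda(X+Y)-\Lambda(X)\gg Y\Lambda(X)\qquad(\varepsilon(X)\ll Y\ll1)
\end{equation}
for large $X$, where $\varepsilon$ is positive and decreasing and
$\int_1^\infty\varepsilon(x)x^{-1}dx<\infty$. The first assumes the stronger
inequality without the factor $Y$. Since $\varepsilon(X)\to0$, we may fix a small
$Y\le h$ in \eqref{old}. This gives \eqref{reg} with $W=\Lambda$, and
Theorem~\ref{general} yields the assertions of both theorems for $|a_n|\le A_n$.

\begin{rem}
Only $\varepsilon(X)\to0$ was used. This answers the question in
\cite[Remark 3]{And12}: the integral of $\varepsilon(x)/x$ may diverge.
\end{rem}

\begin{rem}
Iterating \eqref{old} with $Y$ fixed gives $\Lambda(x)\gg e^{cx}$ for some $c>0$.
As printed, that hypothesis therefore excludes the case $\Phi(n)=n^{o(1)}$ of
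Theorem~\ref{main}. This is why we allow $W$ to differ from $\Lambda$.
\end{rem}

The remaining assertions of the two theorems concern $|a_n|=A_n$. By the last
remark, \eqref{old} implies \eqref{mass} with $W$ a constant multiple of
$\Lambda$, so they follow from the next corollary. Its proof is a standard
rounding argument.

\begin{cor}
Assume the hypotheses of Theorem~\ref{dense} and that $\sum A_n^2<\infty$. For
every $g\in L^2(0,H)$ and $\eta>0$ there is a series
$\sum_{n\ge1}a_ne^{i\lambda_nt}$ with $|a_n|=A_n$ that converges in $L^2(0,H)$,
and whose sum and all sufficiently long partial sums are within $3\eta$ of $g$.
\end{cor}

\begin{proof}
Write $e_n(t)=e^{i\lambda_nt}$, and choose $M_0<M_1<\cdots$ with
$H\sum_{n>M_k}A_n^2\le4^{-k}\eta^2$. Deleting $\lambda_1,\dots,\lambda_{M_0}$ does
not affect \eqref{mass}. Hence Theorem~\ref{dense} gives numbers $c_n$, zero for
all large $n$, with
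\[
 c_n=A_n\quad(n\le M_0),\qquad|c_n|\le A_n\quad(n>M_0),\qquad
 \Big\|g-\sum_{n\ge1}c_ne_n\Big\|_2<\eta .
\]
For $n>M_0$ choose $d_n\in\C$ with $\Re(d_n\overline{c_n})=0$ and
$|c_n|^2+|d_n|^2=A_n^2$, so that $|c_n\pm d_n|=A_n$. By the parallelogram law,
$\|u\pm v\|_2^2\le\|u\|_2^2+\|v\|_2^2$ for at least one choice of sign. Choosing
the signs one at a time in each block, we obtain
\[
 \Big\|\sum_{M_k<n\le q}\pm d_ne_n\Big\|_2\le2^{-k}\eta
 \qquad(k\ge0,\ M_k<q\le M_{k+1}).
\]
So $\sum_{n>M_0}\pm d_ne_n$ converges and has norm at most $2\eta$. Adding it to
$\sum c_ne_n$ gives the required series.
\end{proof}

\end{document}
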